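\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\G{\mathbf{G}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Conjugacy growth of linear groups]{A short proof of uniform conjugacy growth for linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard, Cornulier, Lubotzky and Meiri proved that the word balls of a non-virtually-solvable subgroup of $\GL_d$ carry exponentially many characteristic polynomials, at a rate bounded below in terms of $d$ alone. They derived this from the corresponding statement for word growth, using strong approximation and the Product Theorem. We replace that derivation by a page of linear algebra based on a trace argument of Burnside. It works over all fields at once and gives a uniform bound at every radius.
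\end{abstract}

\maketitle

\section{Introduction}

Consider a group $\Gamma$ with a finite symmetric generating set $\Sigma$. Write $B_\Sigma(n)$ for the set of products of at most $n$ elements of $\Sigma$, and $c_\Sigma(n)$ for the number of conjugacy classes of $\Gamma$ that meet this ball. The rates of word growth and of conjugacy growth are
$$\alpha_\Sigma:=\lim_{n\to\infty}\frac{\log|B_\Sigma(n)|}{n},\qquad
\gamma_\Sigma:=\liminf_{n\to\infty}\frac{\log c_\Sigma(n)}{n}.$$
One speaks of \emph{uniform exponential} word growth, or conjugacy growth, when the corresponding rate has a positive lower bound independent of $\Sigma$.

For linear groups that are not virtually solvable, the positivity of $\alpha_\Sigma$ goes back to Tits \cite{tits}. Uniformity in $\Sigma$ is due to Eskin, Mozes and Oh \cite{EMO} in characteristic zero and to Breuillard and Gelander \cite{BG} in general, and Breuillard \cite{strong} obtained a lower bound depending only on the size of the matrices. Such results do not formally give anything for $\gamma_\Sigma$: Osin \cite{osin} constructed groups of exponential growth with just two conjugacy classes. The conjugacy growth of linear groups, about which Guba and Sapir \cite{GS} had asked, was determined by Breuillard, Cornulier, Lubotzky and Meiri.

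\begin{theorem}[{\cite[Theorem 1.1]{BCLM}}]\label{linear}
A finitely generated linear group over any field is either virtually nilpotent or of uniform exponential conjugacy growth.
\end{theorem}

For virtually solvable groups this dichotomy was already known, without any linearity assumption \cite[Theorem 1.1]{BC}. The remaining groups are covered by the main theorem of \cite{BCLM}, whose proof we simplify here. Denote by $\chi_g$ the characteristic polynomial of a matrix $g$ and set
$$\chi_\Sigma(n):=|\{\chi_g:\ g\in B_\Sigma(n)\}|,$$
so that $\chi_\Sigma(n)\leq c_\Sigma(n)\leq|B_\Sigma(n)|$.

\begin{theorem}[{\cite[Theorem 1.2]{BCLM}}]\label{main}
For each $d\geq1$ there is $c(d)>0$ with the following property. Whenever $F$ is a field and $\Sigma\subset\GL_d(F)$ is a finite symmetric set such that $\langle\Sigma\rangle$ is not virtually solvable,
$$\liminf_{n\to\infty}\frac1n\log\chi_\Sigma(n)\geq c(d).$$
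\end{theorem}

Our proof gives slightly more, namely
\begin{equation}\label{everyn}
\chi_\Sigma(n+d^2)\geq 2^{-d}e^{c(d)n}\qquad\text{for all }n\geq0.
\end{equation}
It rests on the following comparison, which needs no hypothesis on the group. Recall that the \emph{semisimplification} of a representation is the direct sum of its composition factors.

\begin{theorem}\label{compare}
Let $F$ be a field, let $\Sigma\subset\GL_d(F)$ be finite and symmetric, and let $\rho$ be the semisimplification of the representation of $\langle\Sigma\rangle$ on $\overline{F}^{\,d}$. Then for all $n\geq0$,
$$\chi_\Sigma(n)\leq|\rho(B_\Sigma(n))|\leq\big(2^d\chi_\Sigma(n+d^2)\big)^{d^2}.$$
\end{theorem}

Theorem \ref{main} follows by applying Breuillard's bound on word growth (Theorem \ref{growth} below) to $\rho(\Sigma)$. That bound is also an input of \cite{BCLM}. Every proof of Theorem \ref{main} must quote it or reprove it, because $|B_\Sigma(n)|\geq\chi_\Sigma(n)$. If one only wants $\gamma_\Sigma>0$, the classical Tits alternative can be used in its place.

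\medskip

\noindent\emph{About the proof.} In \cite{BCLM}, the passage from word growth to characteristic polynomials goes through finite quotients. It involves specialization to a global field, reduction to a simple algebraic group, the distribution of primes, strong approximation, the Product Theorem for approximate subgroups and the Lang--Weil estimates. We use none of these. An irreducible group of $m\times m$ matrices over an algebraically closed field contains a basis $a_1,\dots,a_{m^2}$ of the matrix algebra, and a matrix $g$ can be recovered from the numbers $\tr(a_ig)$. So if a ball is large, a slightly larger ball has many traces. For a reducible group, $\chi_g$ determines the trace of $g$ on each composition factor up to $2^d$ possibilities.

The device of recovering $g$ from the $\tr(a_ig)$ belongs to Burnside \cite{burnside}, who used it to obtain finiteness criteria for linear groups; see also the Trace Lemma in \cite[\S9]{lam}. Proposition \ref{irred} below is his argument with word lengths recorded. Helfgott used traces and characteristic polynomials of translates in a similar way, to find many conjugacy classes in bounded powers of generating sets of $\SL_n$ over finite fields (\cite[\S4]{helfgott2}, \cite[\S5]{helfgott3}). Passing to the semisimplification is standard and is also done in \cite{BCLM}. Our contribution is the observation that these elementary tools suffice for Theorem \ref{main}.

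We know of two other approaches. An unpublished model-theoretic argument of Hrushovski, which also reduces the problem to word growth, is mentioned in \cite{BCLM}; we have not seen it. More recently, Becker and Breuillard \cite[Theorem 1.3]{BB} proved, by means of heights and a uniform spectral gap, that random walks on connected semisimple groups do not concentrate on subvarieties. In that setting their estimate can be applied to the fibers of $g\mapsto\chi_g$.

\medskip

\noindent\emph{Outline of the paper.} Section \ref{particular} treats irreducible groups, and Section \ref{proofs} completes the proofs of Theorems \ref{compare} and \ref{main}. Section \ref{concluding} contains complements on which these proofs do not depend: a version for words of length exactly $n$, a version for arbitrary regular functions, and an answer to part of a question from \cite{BCLM}.

\section{A particular case: irreducible groups}\label{particular}

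From now on $k$ is an algebraically closed field of arbitrary characteristic. We need one textbook result.

\begin{theorem}[Burnside; see {\cite[\S7]{lam}}]\label{span}
A subgroup of $\GL_m(k)$ that acts irreducibly on $k^m$ spans $M_m(k)$ as a $k$-vector space.
\end{theorem}

\begin{proposition}\label{irred}
Let $\Sigma\subset\GL_m(k)$ be a finite symmetric set such that $\langle\Sigma\rangle$ acts irreducibly on $k^m$. Then for all $n\geq0$,
$$|B_\Sigma(n)|\leq|\tr(B_\Sigma(n+m^2))|^{m^2}.$$
\end{proposition}

\begin{proof}
Let $E_j\subset M_m(k)$ be the linear span of $B_\Sigma(j)$. Since $E_{j+1}=E_j+\sum_{s\in\Sigma}sE_j$, the increasing sequence $(E_j)$ is stationary as soon as two consecutive terms agree. This happens within $m^2$ steps, so $E_{m^2}$ is the span of $\langle\Sigma\rangle$, which is $M_m(k)$ by Theorem \ref{span}. Hence $B_\Sigma(m^2)$ contains a basis $a_1,\dots,a_{m^2}$ of $M_m(k)$.

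The linear map
$$M_m(k)\to k^{m^2},\qquad x\mapsto\big(\tr(a_1x),\dots,\tr(a_{m^2}x)\big)$$
is injective. Indeed, if $x$ is in its kernel then $\tr(ax)=0$ for every matrix $a$, and letting $a$ run over the matrix units shows that all entries of $x$ vanish. For $x\in B_\Sigma(n)$, each of the $m^2$ coordinates of the image lies in $\tr(B_\Sigma(n+m^2))$. The inequality follows.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $k=\overline F$ and $\Gamma=\langle\Sigma\rangle$. In a basis adapted to a composition series of $k^d$, the group $\Gamma$ is block upper triangular. The diagonal blocks are irreducible representations $\rho_i:\Gamma\to\GL_{d_i}(k)$, with $\sum_i d_i=d$ and $\rho=\bigoplus_i\rho_i$. We have
$$\chi_g=\prod_i\chi_{\rho_i(g)}=\chi_{\rho(g)},$$
which gives the first inequality. It also shows that $\tr\rho_i(g)$ is the sum of some of the $d$ roots of $\chi_g$, listed with multiplicity. A list of $d$ numbers has at most $2^d$ such sums, so $\tr\rho_i$ takes at most $2^d\chi_\Sigma(n+d^2)$ values on $B_\Sigma(n+d^2)$. Proposition \ref{irred}, applied to $\rho_i(\Sigma)$, now yields
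$$|\rho_i(B_\Sigma(n))|\leq\big(2^d\chi_\Sigma(n+d^2)\big)^{d_i^2}.$$
As $|\rho(B_\Sigma(n))|\leq\prod_i|\rho_i(B_\Sigma(n))|$ and $\sum_i d_i^2\leq d^2$, we get the second inequality.
\end{proof}

Here is the result on word growth that we quote.

\begin{theorem}[Breuillard \cite{strong}, building on \cite{gap}]\label{growth}
For each $d\geq 1$ there is $\alpha(d)>0$ such that, for every field $F$ and every finite symmetric set $\Sigma\subset\GL_d(F)$ with $\langle\Sigma\rangle$ not virtually solvable, $|B_\Sigma(n)|\geq e^{\alpha(d)n}$ for all $n\geq0$.
\end{theorem}

To be precise, \cite[Theorem 1.1]{strong} provides $N=N(d)$ such that $B_\Sigma(N)$ contains two free generators of a free group. Then $|B_\Sigma(n)|^N\geq|B_\Sigma(Nn)|\geq2^n$, so one can take $\alpha(d)=(\log2)/N$.

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation above. The kernel of $\rho$ consists of upper unitriangular matrices, so it is solvable. A solvable subgroup of finite index in $\rho(\Gamma)$ would therefore pull back to one in $\Gamma$. Thus $\rho(\Gamma)\subset\GL_d(k)$ is not virtually solvable, and Theorems \ref{growth} and \ref{compare} give
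$$e^{\alpha(d)n}\leq|\rho(B_\Sigma(n))|\leq\big(2^d\chi_\Sigma(n+d^2)\big)^{d^2}.$$
This is \eqref{everyn} with $c(d)=\alpha(d)/d^2$, and the theorem follows.
\end{proof}

\section{Concluding remarks and further applications}\label{concluding}

The complements below use the basic structure theory of linear algebraic groups, for which we refer to \cite{springer}. We identify an algebraic group with its points over $k=\overline F$.

\subsection*{Words of prescribed length}
Theorem \ref{main} is stated in \cite{BCLM} with the notation $\Sigma^n$, which that paper identifies with the ball of radius $n$. If $1\notin\Sigma$, the set $P_n$ of products of exactly $n$ elements of $\Sigma$ may be smaller than the ball, for reasons of parity. The theorem holds under this reading too.

\begin{proposition}\label{exact}
After decreasing $c(d)$, Theorem \ref{main} remains true with $\chi_\Sigma(n)$ replaced by $|\{\chi_g:g\in P_n\}|$.
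\end{proposition}

We need a lemma. Avni and Gelander \cite[Theorem 1.1]{AG} have proved it without assuming that $x$ normalizes $N$. The case we need is easier, and we include a proof.

\begin{lemma}\label{coset}
Let $N$ be a subgroup of $\GL_d(k)$ normalized by $x\in\GL_d(k)$. If all elements of $xN$ have the same characteristic polynomial, then $N$ is virtually solvable.
\end{lemma}

\begin{proof}
Semisimplification preserves characteristic polynomials and has solvable kernel, so we may assume that $k^d$ is a direct sum of irreducible $\langle x,N\rangle$-modules. Let $\mathbf H$ be the identity component of the Zariski closure of $N$. The characteristic polynomial is constant on $x\mathbf H$. In each irreducible summand, the vectors fixed by the unipotent radical of $\mathbf H$ form a nonzero $\langle x,N\rangle$-invariant subspace. Hence this radical is trivial and $\mathbf H$ is reductive.

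If $\mathbf H$ is a torus, we are done. Otherwise choose a Borel subgroup $\mathbf B$ of $\mathbf H$ and a maximal torus $\mathbf T\subset\mathbf B$. All such pairs are conjugate in $\mathbf H$, so some $y\in x\mathbf H$ normalizes both. Conjugation by $y$ permutes the positive coroots and hence fixes their sum, a nontrivial cocharacter $\lambda:k^\times\to\mathbf T$. Take a nonzero weight space of $\lambda$ in $k^d$, of weight $j\neq0$. It is preserved by $y$; let $\mu\neq0$ be an eigenvalue of $y$ on it. Then $y\lambda(t)\in x\mathbf H$ has the eigenvalue $\mu t^j$, which takes infinitely many values as $t$ varies. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
The set $S=P_2$ is symmetric and contains $1$, so $B_S(m)=P_{2m}$. The group $\Lambda=\langle S\rangle$ has index at most $2$ in $\Gamma=\langle\Sigma\rangle$, so it is normal and not virtually solvable. Fix a parity and let $X$ be the union of the $P_n$ with $n$ of that parity. This is a coset of $\Lambda$, invariant under conjugation by $\Gamma$.

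Let $W$ be the space of functions $X\to k$ spanned by the coefficients of the maps $x\mapsto\chi_{xh}$, for $h\in\Lambda$. These are polynomials of degree at most $d$ in the entries of $x$, so $\dim W\leq R:=\binom{d^2+d}{d}$. Define a representation $\pi$ of $\Lambda$ on $W$ by $(\pi(g)\varphi)(x)=\varphi(xg)$. Choose $x_1,\dots,x_R\in X$ such that no nonzero element of $W$ vanishes at all of them. Since $P_n\subset P_{n+2}$, they lie in a common $P_\ell$, with $\ell$ of the chosen parity.

For $g,g'\in\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\chi_{x_ig}=\chi_{x_ig'}$ for $i=1,\dots,R$;
\item $\chi_{xg}=\chi_{xg'}$ for all $x\in X$;
\item $\pi(g)=\pi(g')$.
\end{enumerate}
Indeed, (1) implies (2) by the choice of the $x_i$. If (2) holds, then $\chi_{xgh}=\chi_{hxg}=\chi_{hxg'}=\chi_{xg'h}$ for all $x\in X$ and $h\in\Lambda$, which is (3). Clearly (3) implies (1). Consequently
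\begin{equation}\label{parity}
|\pi(B_S(m))|\leq|\{\chi_g:g\in P_{\ell+2m}\}|^R.
\end{equation}

By (2), the kernel $N$ of $\pi$ is the set of $g\in\Lambda$ with $\chi_{xg}=\chi_x$ for all $x\in X$. It is normal in $\Gamma$, because $X$ and $\Lambda$ are invariant under conjugation. By Lemma \ref{coset} it is virtually solvable. Virtually solvable groups are closed under extensions, so $\pi(\Lambda)$ is not virtually solvable. By Theorem \ref{growth}, the left side of \eqref{parity} is at least $e^{\alpha(R)m}$. This gives the rate $\alpha(R)/(2R)$ along each parity.
\end{proof}

\subsection*{Values of regular functions}
Separating group elements by translates of a function also recovers \cite[Theorem 9.1]{BCLM}. That result is stated for simple groups; an extension to semisimple groups is announced there without proof, both by the authors' method and by Hrushovski's.

\begin{theorem}\label{regular}
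Let $\G$ be a connected semisimple group of dimension $D$ over $k$, let $f$ be a nonconstant regular function on $\G$, and let $\Sigma\subset\G$ be a finite symmetric set generating a Zariski-dense subgroup $\Gamma$. Then
$$\liminf_{n\to\infty}\frac1n\log|f(B_\Sigma(n))|\geq\frac{\alpha(D)}{2D+1}.$$
\end{theorem}

\begin{proof}
The set $\mathbf N=\{g\in\G:\ f(agb)=f(ab)\text{ for all }a,b\in\G\}$ is a closed normal subgroup, and it is proper since $f$ is nonconstant. We use the usual dimension count for separating points of a variety. Let $Z_0\subset\G\times\G$ be the open set of pairs $(g,h)$ with $g\mathbf N\neq h\mathbf N$. For each such pair, the condition $f(agb)\neq f(ahb)$ defines a nonempty open set of $(a,b)\in\G\times\G$.

Suppose that a closed subset $Z_{i-1}$ of $Z_0$ has been defined, and pick a point in each of its irreducible components. As $\Gamma\times\Gamma$ is dense in the irreducible variety $\G\times\G$, some $(a_i,b_i)\in\Gamma\times\Gamma$ lies in all the corresponding open sets. Then
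$$Z_i:=\{(g,h)\in Z_{i-1}:\ f(a_igb_i)=f(a_ihb_i)\}$$
is empty or has smaller dimension than $Z_{i-1}$. Hence $Z_{2D+1}=\varnothing$, which means that the $2D+1$ values $f(a_igb_i)$ determine $g\mathbf N$.

Let $\pi$ be the adjoint representation of $\G/\mathbf N$, viewed as a representation of $\G$. If $B_\Sigma(\ell)$ contains all the $a_i$ and $b_i$, we obtain
$$|\pi(B_\Sigma(n))|\leq|f(B_\Sigma(n+2\ell))|^{2D+1}.$$
Now $\pi$ has dimension at most $D$, and $\pi(\Gamma)$ is Zariski-dense in a nontrivial connected semisimple group, so it is not virtually solvable. Theorem \ref{growth} finishes the proof.
\end{proof}

\subsection*{Comparing the two growth rates}
Suppose that $\Sigma\subset\GL_d(F)$ is finite and symmetric, and that the Zariski closure of $\langle\Sigma\rangle$ is reductive, though possibly disconnected. The closure of the kernel of the semisimplification $\rho$ is a normal unipotent subgroup, so this kernel is finite. Theorem \ref{compare} then gives
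$$\frac{\alpha_\Sigma}{d^2}\leq\liminf_{n\to\infty}\frac1n\log\chi_\Sigma(n)\leq\gamma_\Sigma\leq\alpha_\Sigma.$$
A lower bound of this form, with an unspecified constant in place of $1/d^2$, is proved in \cite[Proposition 8.3]{BCLM} when $F$ is a global field. That paper ends by asking whether the assumptions on the field and on the Zariski closure can be relaxed. We see that the one on the field can be dropped. The one on the Zariski closure is beyond the present method, since characteristic polynomials do not detect the kernel of $\rho$.

\end{document}
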